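\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ts}{\hspace{0.5pt}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vL}{\varLambda}
\newcommand{\Cc}{C_{\mathsf{c}}}
\newcommand{\dd}{\, \mathrm{d}}
\newcommand{\LO}{L^2 (\XX,\mu)}

\begin{document}

\title[Dynamical spectrum from derived factors]
{Dynamical spectrum from derived factors: \\[2mm]
a short proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of Baake, Lenz and van Enter, the diffraction measures
  of the locator sets of all clusters of a Delone set with finite
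  local complexity form a complete spectral invariant of its hull,
  for any invariant probability measure.

  Here, we give a short and self-contained proof. It rests on one
  explicit formula, which approximates a continuous function on the
  hull by a weighted average of its own values. The formula replaces
  the Stone--Weierstrass argument, and no spectral theory of factors
  is needed. We also obtain a quantitative form of the theorem, and
  show that topologically conjugate Delone sets can be used instead
  of factors.
\end{abstract}

\maketitle

\section{Introduction}

A point set in Euclidean space comes with two notions of spectrum. Its
diffraction measure is the Fourier transform of its two-point
correlations \cite{Hof}, while its dynamical spectrum belongs to the
translation action on its hull. Dworkin \cite{Dworkin} saw that the
first is a part of the second. If one of them is pure point, so is the
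other \cite{LMS,BL}. In general, however, diffraction can miss entire
spectral components, as the examples in \cite{EM,BvE} show.

Baake, Lenz and van Enter \cite{BLE} found a remedy for Delone sets of
finite local complexity (FLC). For each cluster, one keeps only the
points at which it occurs, which defines a \emph{derived factor}.
Their main result \cite[Thm.~15]{BLE} says that the diffraction
measures of these factors, taken together, have the same null sets as
the projection-valued measure of the system; see \cite{BL-3} for a
review. Lenz \cite{Lenz} later obtained an analogue for arbitrary
topological dynamical systems. It admits a factor for every continuous
function, and therefore does not settle the case of derived factors.

The proof in \cite{BLE} passes through an abstract theorem on total
families of factors. That theorem combines Dworkin's identity, in the
form of \cite{BL}, with a comparison between the spectral families of
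a system and of its factors from \cite{BL-2}. The totality of the
derived factors is then imported from Schlottmann
\cite[Prop.~2.5]{Martin}. It relies on the Stone--Weierstrass theorem,
for which one has to show that the cluster counting functions span an
algebra and separate the points of the hull. A related approximation
is due to Lee, Moody and Solomyak \cite[Sec.~2]{LMS}, who construct a
partition of the hull into small cylinder sets with controlled
boundaries.

Below, we keep Dworkin's identity, with a proof, and replace the rest
by the following observation. Let $f$ be a continuous function on the
hull. Seen from one of its points $x$, an element $X$ of the hull
agrees on a large ball with one of finitely many model
configurations. The value of $f$ at that model, moved to $x$, is close
to $f(X)$. So is any average of these values over the points $x$ near
the origin. When its terms are sorted by clusters, such an average
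\emph{is} a finite sum of cluster counting functions. We never have to
multiply these functions, separate points or decompose the hull, and
we work in a single Hilbert space.

The ingredients have precedents. Weights that sum to one over the
points of a configuration are the device behind Mecke's inversion
formula for Palm measures \cite{Mecke}. Functions of finite range, and
their generation by functions localised at patches, are familiar from
Kellendonk's work on pattern equivariance \cite{Kel}. Neither
Dworkin's identity nor the density of the counting functions is new.
Our contribution is the direct route to the theorem, together with the
estimate and the corollary mentioned in the abstract.

We fix notation and prove Dworkin's identity in
Section~\ref{sec:prelim}. Subshifts serve as a model in
Section~\ref{sec:symbolic}, which is not needed later. The main
theorem is proved in Section~\ref{sec:Delone}, while
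Section~\ref{sec:general} covers the abstract theorem of \cite{BLE}
and general groups. The Appendix answers a question from \cite{BLE} on
conjugacies.

\section{Terminology and background}\label{sec:prelim}

Let $G$ be a $\sigma$-compact, locally compact Abelian group (LCAG)
with a fixed Haar measure, and write $(k,t)$ for the value of
$k\in\widehat{G}$ at $t\in G$. For $\varphi\in\Cc(G)$, we set
$\widetilde{\varphi}(t)=\overline{\varphi(-t)}$ and
$\widehat{\varphi}(k)=\int_G\overline{(k,t)}\,\varphi(t)\dd t$.
All measures are Radon measures, taken to be inner regular. A measure
$\gamma$ on $G$ is \emph{positive definite} if
$(\gamma*\varphi*\widetilde{\varphi}\ts)(0)\ge 0$ for all
$\varphi\in\Cc(G)$. Its Fourier transform is then the unique positive
measure $\widehat{\gamma}$ on $\widehat{G}$ such that
\begin{equation}\label{eq:FT}
   \bigl(\gamma*\varphi*\widetilde{\varphi}\ts\bigr)(t) \, =
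   \int_{\widehat{G}} (k,t)\,\lvert\widehat{\varphi}(k)\rvert^{2}
   \dd\widehat{\gamma}(k)
\end{equation}
for all $\varphi\in\Cc(G)$ and $t\in G$, the integral being absolutely
convergent; see \cite[Thm.~4.5]{BF}.

Consider a continuous action $\alpha$ of $G$ on a compact Hausdorff
space $\XX$, with an invariant probability measure $\mu$, which need
not be ergodic. The operators $U_t f=f\circ\alpha^{}_{-t}$ are unitary
on $\LO$, whose inner product we take to be linear in the second
argument. Stone's theorem \cite[Sec.~36]{Loomis} provides a
projection-valued measure $E$ on $\widehat{G}$ with
\[
   \langle f\ts|\ts U_t f\rangle \, =
   \int_{\widehat{G}} (k,t)\dd\sigma^{}_{\! f}(k) \ts ,
   \qquad\text{where}\quad
   \sigma^{}_{\! f}(A) \, = \, \lVert E(A)f\rVert^{2}_{2} \ts .
\]
Following \cite{BLE}, we call a family of measures on $\widehat{G}$ a
\emph{complete spectral invariant} if, for every Borel set
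$A\subset\widehat{G}$, one has $E(A)=0$ precisely when $A$ is a null
set for every member of the family.

By a \emph{measure factor}, we mean a vaguely continuous map
$X\mapsto\omega^{}_{X}$ from $\XX$ to the complex measures on $G$ such
that $\omega^{}_{\alpha_t X}=\delta_t*\omega^{}_{X}$ for all $t\in G$,
and such that $\lvert\omega^{}_{X}\rvert(V)$ is bounded in $X$ for
some non-empty open set $V$. Its image, with the image of $\mu$, is
what \cite{BLE} calls a TMDS factor. Integrals over the image are
integrals over $\XX$, so there is no need to leave $\XX$. Each
$\varphi\in\Cc(G)$ gives a continuous function
\[
    N_{\varphi}(X) \, := \, (\varphi*\omega^{}_{X})(0)\ts ,
    \qquad\text{with}\quad
    U_t N_{\varphi}(X) \, = \, (\varphi*\omega^{}_{X})(t)\ts .
\]
The second moment of the factor is the measure $M$ on $G\times G$
given by
\[
   M(F) \, = \int_{\XX}\int_G\int_G F(s,t)\dd\omega^{}_{X}(s)
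   \dd\overline{\omega^{}_{X}}(t)\dd\mu(X) \ts ,
   \qquad F\in\Cc(G\times G)\ts .
\]
Fix a non-negative $\theta\in\Cc(G)$ with integral $1$. As in
\cite{BL,BLE}, the \emph{autocorrelation} of the factor is the measure
$\gamma$ on $G$ defined by
$\gamma(u)=M\bigl(\theta(s)\ts u(s-t)\bigr)$, and its
\emph{diffraction measure} is $\widehat{\gamma}$. The next lemma is
Dworkin's identity \cite{Dworkin,BL}. We include the standard
calculation, which also shows that $\widehat{\gamma}$ exists and does
not depend on $\theta$.

\begin{lemma}\label{lem:Dworkin}
  The autocorrelation\/ $\gamma$ of a measure factor is positive
  definite, and one has\/
  $\sigma^{}_{N_\varphi}=\lvert\widehat{\varphi}\rvert^{2}\,
  \widehat{\gamma}$ for all\/ $\varphi\in\Cc(G)$. In particular, for
  any Borel set\/ $A\subset\widehat{G}$,
\[
   \widehat{\gamma}(A)=0 \quad\Longleftrightarrow\quad
   E(A)N_{\varphi}=0 \text{ for all\/ } \varphi\in\Cc(G)\ts .
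\]
\end{lemma}

\begin{proof}
  Since $\mu$ is invariant, $M$ is invariant under
  $(s,t)\mapsto(s+r,t+r)$. By Fubini's theorem,
\[
   M(F) \, = \int_G M\bigl(\theta(s-r)F(s,t)\bigr)\dd r
   \, = \int_G M\bigl(\theta(s)F(s+r,t+r)\bigr)\dd r
   \, = \, \gamma(u)\ts ,
\]
  where $u(z)=\int_G F(z+r,r)\dd r$. For
  $F(s,t)=\varphi(y-s)\ts\overline{\varphi(-t)}$, we have
  $u(z)=(\varphi*\widetilde{\varphi}\ts)(y-z)$, and thus
  $\langle N_\varphi\ts|\ts U_y N_\varphi\rangle
  =(\gamma*\varphi*\widetilde{\varphi}\ts)(y)$. Taking $y=0$ shows
  that $\gamma$ is positive definite. A finite measure is determined
  by its Fourier transform, so Eq.~\eqref{eq:FT} gives
  $\sigma^{}_{N_\varphi}=\lvert\widehat{\varphi}\rvert^{2}\,
  \widehat{\gamma}$.

  The implication from left to right is now clear. For the converse,
  let $C\subset A$ be compact. Any $\varphi\ge 0$ with integral $1$
  and support sufficiently close to $0$ satisfies
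  $\lvert\widehat{\varphi}\rvert\ge\frac{1}{2}$ on $C$. Hence
  $\widehat{\gamma}(C)\le 4\ts\sigma^{}_{N_\varphi}(A)=0$, and
  $\widehat{\gamma}(A)=0$ by inner regularity.
\end{proof}

\section{The case of symbolic dynamics}\label{sec:symbolic}

Let $\XX\subset\cA^{\ZZ}$ be a subshift over a finite alphabet, with
shift $S$ and invariant probability measure $\mu$. Here, $G=\ZZ$ and
$\alpha^{}_{t}=S^{-t}$. A continuous function $g\colon\XX\to\CC$ with
finitely many values defines the measure factor
$\omega_x=\sum_{n\in\ZZ}g(S^n x)\ts\delta_n$. Every subshift factor
over a finite subset of $\CC$ is of this form, with $g$ reading off
its letter at $0$. For $\varphi=1^{}_{\{0\}}$, we have $N_\varphi=g$
and $\widehat{\varphi}=1$. By Lemma~\ref{lem:Dworkin}, the diffraction
of the factor, as a measure on $\RR/\ZZ$, is $\sigma^{}_{\! g}$.

For a word $u$ of length $2n+1$ that occurs in $\XX$, let $1_u$ be the
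indicator function of the cylinder
$\{x\in\XX\mid x^{}_{[-n,n]}=u\}$, and pick an element $x^{u}$ of this
cylinder. The total mass of $\sigma^{}_{1_u}$ is the measure of the
cylinder, so these masses determine $\mu$. Moreover, uniform
continuity gives
\begin{equation}\label{eq:symbolic}
    \sum_{\lvert u\rvert=2n+1} f(x^{u})\,1_u
    \; \xrightarrow{\,n\to\infty\,} \; f
\end{equation}
in the supremum norm, for every $f\in C(\XX)$. A projection $E(A)$
that annihilates all $1_u$ must therefore vanish. This yields the
following; compare \cite[Thm.~4]{BLE}.

\begin{prop}
  The diffraction measures of the subshift factors of\/ $\XX$ over
  finite subsets of\/ $\CC$ are precisely the spectral measures of the
  continuous functions with finitely many values. Those of the factors
  defined by the functions\/ $1_u$ form a complete spectral
  invariant. \qed
\end{prop}

We would like to imitate Eq.~\eqref{eq:symbolic} for Delone sets. The
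obstacle is that a cluster is centred at a point of the set, while the
origin is usually not such a point, and no nearby point need be
selectable in a continuous way. We shall therefore average over all
nearby points.

\section{Delone dynamical systems}\label{sec:Delone}

Let $G=\RR^d$, and let $B_R$ denote the closed ball of radius $R$
around $0$. Consider a Delone set $\vL\subset\RR^d$. For compact
$K\subset\RR^d$, its \emph{$K$-clusters} are the sets $(\vL-x)\cap K$
with $x\in\vL$. We assume that $\vL$ is FLC, so that there are
finitely many of them for each $K$. The \emph{hull} $\XX$ is the
closure of $\{t+\vL\mid t\in\RR^d\}$ in the local topology, where two
sets are close if they coincide on a large ball $B_R$ after a small
translation of one of them. The hull is compact, and the action
$\alpha^{}_t X=t+X$ is continuous \cite{Martin,LMS}. By construction,
any $X\in\XX$ coincides with some translate of $\vL$ on any given
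ball.

For a $K$-cluster $P$ and $X\in\XX$, the \emph{locator set} is
\[
    T^{}_{K,P}(X) \, := \, \{x\in X\mid (X-x)\cap K=P\}\ts .
\]
For fixed $K$, these finitely many sets partition $X$. The map
$T^{}_{K,P}$ commutes with translations. It is also continuous,
because the part of $T^{}_{K,P}(X)$ in a ball is determined by the
part of $X$ in a larger ball. Placing a unit mass at each point of
$T^{}_{K,P}(X)$ thus defines a measure factor, the \emph{derived
factor} of $(K,P)$. We denote its diffraction measure by
$\widehat{\gamma}^{}_{K,P}$. Its functions $N_\varphi$ are the cluster
counting functions
\[
    N^{K,P}_{\varphi}(X) \, = \sum_{x\in T^{}_{K,P}(X)}\varphi(-x)\ts .
\]

Since $\vL$ is relatively dense, we can fix $\rho>0$ such that every
$X\in\XX$ has a point $x$ with $\lvert x\rvert<\rho$. Set
\[
    \psi(s) \, := \, \max\{\rho-\lvert s\rvert,\ts 0\}
    \qquad\text{and}\qquad
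    w(X) \, := \sum_{x\in X}\psi(x)\ts .
\]
The function $w$ is continuous and strictly positive on $\XX$, and
$w(X)$ only depends on $X\cap B_\rho$. Finally, any $f\in C(\XX)$ is
uniformly continuous, so that
\[
    v^{}_{\! f}(R) \, := \, \sup\bigl\{\lvert f(X)-f(Y)\rvert
    \,\big|\, X,Y\in\XX,\ X\cap B_R=Y\cap B_R\bigr\}
    \; \xrightarrow{\,R\to\infty\,} \; 0\ts .
\]

\begin{prop}\label{prop:average}
  Let\/ $f\in C(\XX)$ and\/ $R\ge 2\rho$. For each\/ $B_R$-cluster\/
  $P$, choose a translate\/ $\vL_P$ of\/ $\vL$ with\/
  $\vL_P\cap B_R=P$, and define\/ $\varphi^{}_{P}\in\Cc(\RR^d)$ by
\[
    \varphi^{}_{P}(s) \, := \,
    \psi(s)\,\frac{f(\vL_P-s)}{w(\vL_P-s)}\ts .
\]
  Then, the finite sum\/ $f^{}_{R}:=\sum_{P}N^{B_R,P}_{\varphi^{}_P}$
  satisfies\/ $\lVert f-f^{}_{R}\rVert^{}_{\infty}\le
  v^{}_{\! f}(R-\rho)$.
\end{prop}

\begin{proof}
  Fix $X\in\XX$. For $x\in X$, put $X_x:=x+\vL_P$, where
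  $P=(X-x)\cap B_R$. The sets $X_x$ and $X$ coincide on $x+B_R$. If
  $\psi(x)\ne 0$, this ball contains $B_{R-\rho}\supset B_\rho$,
  whence $w(X_x)=w(X)$ and
  $\lvert f(X_x)-f(X)\rvert\le v^{}_{\! f}(R-\rho)$. As each $x\in X$
  lies in exactly one locator set, we get
\begin{equation}\label{eq:average}
    f^{}_{R}(X) \, = \sum_{x\in X}\frac{\psi(x)}{w(X)}\,f(X_x)\ts .
\end{equation}
  The weights are non-negative and sum to $1$, which proves the claim.
\end{proof}

This is all we need for the main result of \cite{BLE}.

\begin{theorem}\label{thm:main}
  Let\/ $\vL\subset\RR^d$ be an FLC Delone set, and let\/ $\mu$ be any
  invariant probability measure on its hull\/ $\XX$. Then, the
  measures\/ $\widehat{\gamma}^{}_{K,P}$, with\/ $K\subset\RR^d$
  compact and\/ $P$ a\/ $K$-cluster of\/ $\vL$, form a complete
  spectral invariant. It suffices to use the balls\/ $K=B_R$, with\/
  $R$ from any unbounded set of radii.
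\end{theorem}

\begin{proof}
  If $E(A)=0$, Lemma~\ref{lem:Dworkin} gives
  $\widehat{\gamma}^{}_{K,P}(A)=0$ for all $(K,P)$. Conversely, assume
  that $\widehat{\gamma}^{}_{B_R,P}(A)=0$ for all $B_R$-clusters $P$
  and an unbounded set of radii $R\ge 2\rho$. For $f\in C(\XX)$ and
  any such $R$, the same lemma gives $E(A)f^{}_{R}=0$. Since
  $f^{}_{R}\to f$ uniformly by Proposition~\ref{prop:average}, we have
  $E(A)f=0$. As $C(\XX)$ is dense in $\LO$, this means $E(A)=0$.
\end{proof}

In the uniquely ergodic case, the autocorrelation of a derived factor
equals the volume-averaged autocorrelation of each of its elements
\cite{BL}. Theorem~\ref{thm:main} is then a statement about the
diffraction of the individual point sets $T^{}_{K,P}(\vL)$, as in
\cite[Cor.~16]{BLE}.

\begin{remark}
  The proof is quantitative. With
  $c=\lVert\psi\rVert^{}_{1}/\min_{\XX} w$, we have
  $\lvert\widehat{\varphi^{}_{P}}\rvert\le
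  c\ts\lVert f\rVert^{}_{\infty}$. Lemma~\ref{lem:Dworkin} and the
  triangle inequality for $\lVert E(A)f\rVert^{}_{2}$ thus give
\[
    \sigma^{}_{\! f}(A)^{1/2} \, \le \, v^{}_{\! f}(R-\rho)
    \, + \, c\ts\lVert f\rVert^{}_{\infty}
    \sum_{P}\widehat{\gamma}^{}_{B_R,P}(A)^{1/2}
\]
  for all $f\in C(\XX)$, all $R\ge 2\rho$ and all Borel sets $A$.
\end{remark}

\begin{remark}
  If $f\in C(\XX)$ has finite range, meaning that $v^{}_{\! f}(R)=0$
  for some $R$, then $f=f^{}_{R}$ for large $R$. Conversely, each
  $N^{K,P}_{\varphi}$ has finite range. The span of the counting
  functions is thus exactly the space of continuous functions of
  finite range, which is visibly an algebra. So, the statement
  \cite[Prop.~6]{BLE} that this span is a dense subalgebra of $C(\XX)$
  is a consequence of our argument rather than an input to it.
\end{remark}

\section{An abstract approach}\label{sec:general}

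Let us return to the setting of Section~\ref{sec:prelim}, without any
FLC assumption. A family of measure factors is called \emph{total} if
the functions $N_\varphi$ of all its members span a dense subspace of
$\LO$. In \cite{BLE}, one first takes the closed span of the
corresponding functions on each factor and then pulls it back to
$\XX$. This gives the same notion, as the pull-back is an isometry.
The abstract result \cite[Thm.~13]{BLE} is now immediate.

\begin{theorem}\label{thm:abstract}
  For a continuous action of a\/ $\sigma$-compact LCAG on a compact
  space with an invariant probability measure, the diffraction
  measures of any total family of measure factors form a complete
  spectral invariant.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:Dworkin}, a Borel set $A$ is a null set for all
  these measures if and only if $E(A)$ annihilates all functions
  $N_\varphi$ of the family. By totality, this means $E(A)=0$.
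\end{proof}

\begin{remark}
  Theorem~\ref{thm:main}, with all compact sets $K$, also holds for
  FLC Delone sets in a $\sigma$-compact LCAG $G$. Take an even,
  non-negative $\psi\in\Cc(G)$ that is positive on a compact
  neighbourhood of $0$ which meets every $X\in\XX$, and let $Q$ be its
  support. For a compact set $L\supset Q$, use $K=L+Q$ in place of
  $B_R$. Since $x+K\supset L$ for all $x\in Q$,
  Eq.~\eqref{eq:average} holds as before. The error is at most the
  supremum of $\lvert f(X)-f(Y)\rvert$ over all pairs with
  $X\cap L=Y\cap L$, which is arbitrarily small for large $L$. The
  derived factors are therefore total.
\end{remark}

\section{Appendix:\ Conjugacies instead of factors}

For subshifts, the diffraction measures of the topologically conjugate
subshifts already determine the spectral type. Whether this extends to
more general FLC systems was left open in \cite[Rem.~9]{BLE}. For
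Delone sets, it does. The idea is to mark the occurrences of a cluster
by an additional point, rather than to delete all other points.

In the setting of Section~\ref{sec:Delone}, fix a vector $a\ne 0$ such
that $2\lvert a\rvert$ is smaller than the minimal distance between
points of $\vL$. For $X\in\XX$, define the disjoint union
\[
    D^{}_{K,P}(X) \, := \, X\cup\bigl(a+T^{}_{K,P}(X)\bigr).
\]

\begin{coro}
  Each\/ $D^{}_{K,P}(\vL)$ is an FLC Delone set, and\/ $D^{}_{K,P}$ is
  a topological conjugacy from\/ $\XX$ onto its hull. When these hulls
  are equipped with the images of\/ $\mu$, their diffraction measures
  and that of\/ $\XX$ itself together form a complete spectral
  invariant.
\end{coro}

\begin{proof}
  Write $D=D^{}_{K,P}$. The set $D(\vL)$ contains $\vL$, and its
  difference set lies in the locally finite set
  $(\vL-\vL)+\{0,a,-a\}$. Hence, it is an FLC Delone set. Like
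  $T^{}_{K,P}$, the map $D$ is continuous and commutes with
  translations, so it maps $\XX$ onto the hull of $D(\vL)$. No two
  points of $X\in\XX$ differ by $a$ or by $2a$, which gives
\[
    X \, = \, \{y\in D(X)\mid y-a\notin D(X)\}\ts .
\]
  Thus $D$ is injective, and a conjugacy by compactness.

  Let $N^{}_{\varphi}$ and $N^{D}_{\varphi}$ be the functions that
  belong to the measure factors $X\mapsto\sum_{x\in X}\delta_x$ and
  $X\mapsto\sum_{y\in D(X)}\delta_y$. Then,
  $N^{D}_{\varphi}-N^{}_{\varphi}=N^{K,P}_{\delta_a*\varphi}$ for all
  $\varphi\in\Cc(\RR^d)$. Our family is therefore total by
  Proposition~\ref{prop:average}, and Theorem~\ref{thm:abstract}
  applies.
\end{proof}

\end{document}
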